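\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}^{2}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\nn}{\mathbf{n}}

\begin{document}
\title[Boundary conditions with memory: a short proof]{A short proof of
well-posedness for Coleman--Gurtin equations with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Gal and Shomberg on
global weak solutions of the Coleman--Gurtin equation with a dynamic boundary
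condition with memory. The theorem is obtained in full: the two memory kernels
may differ, and the nonlinear terms may have any polynomial growth, subject to
either a dissipation or a balance condition. The past history is integrated
exactly before any approximation is made. The remaining equation is controlled
by the divergence theorem and one Gronwall inequality. The same reduction gives
$H^{2}$-regular solutions when the kernels do not coincide.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the theory of heat conduction of Coleman and Gurtin \cite{CG67}, the flux
depends on both the present and the past values of the temperature gradient. The
resulting equations are usually studied in the history framework of Dafermos
\cite{Daf70}; see \cite{CDGP10,CPS06,GPM98} for static boundary conditions. Gal
and Shomberg \cite{GS} derived a model in which the boundary $\Gamma$ of the
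conductor $\Omega$ stores and conducts heat and has a memory of its own. In terms
of the integrated history $\eta^{t}(s)=\int_{0}^{s}u(t-y)\,dy$, it consists of
the equation
\begin{equation}\label{bulk}
\partial_{t}u-\omega\Delta u
+\omega\int_{0}^{\infty}\mu_{\Omega}(s)(-\Delta+\alpha)\eta^{t}(s)\,ds+f(u)=0
\end{equation}
in $\Omega\times(0,\infty)$, together with the condition
\begin{equation}\label{bdry}
\begin{split}
\partial_{t}u&-\nu\Delta_{\Gamma}u+\omega\partial_{\nn}u
+\omega\int_{0}^{\infty}\mu_{\Omega}(s)\partial_{\nn}\eta^{t}(s)\,ds\\
&+\nu\int_{0}^{\infty}\mu_{\Gamma}(s)(-\Delta_{\Gamma}+\beta)\eta^{t}(s)\,ds+g(u)=0
\end{split}
\end{equation}
on $\Gamma\times(0,\infty)$. Their main result \cite[Theorem 4.8]{GS} provides a
global weak solution for all data of finite energy. The boundary term $g$ is
allowed to feed energy into the system, provided that it is balanced by $f$ in
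the sense of \cite{Gal12,RT01}. The studies of attractors in \cite{Sh16,Sh19}
build on this result, and we know of no other proof of it.

The proof in \cite{GS} discretizes both the temperature and its history. It
needs smooth eigenfunctions of the Wentzell Laplacian, a matching basis of the
history space, the generator of the translation semigroup, and a passage to the
limit in weighted spaces of negative order. It also calls on \cite{Gal12} for a
trace estimate and for continuity in time. Our aim is to show that much less is
required:
\begin{itemize}
\item the history is never discretized. It is an explicit function of $u$, and
it enters the equation as a Volterra term with a bounded kernel, which
Gronwall's lemma absorbs;
\item the Galerkin basis may be any basis of bounded functions, so no spectral
theory or elliptic regularity is involved, and compactness is read off from the
coefficients;
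\item the balance condition is exploited through the divergence theorem, which
also shows that its constant can be made independent of $\Omega$.
\end{itemize}
As a supplement, we obtain the strong solutions of \cite{GS} without the
restriction $\mu_{\Omega}\equiv\mu_{\Gamma}$. This settles the point left open
in \cite[Remark 4.15]{GS}.

The individual devices are classical. Galerkin schemes in which only the state
is discretized appear in \cite{CDGP18}. The treatment of second-order Volterra
terms by Gronwall's lemma is routine in the numerical analysis of
integro-differential equations \cite{Lin90,TZ89}. The compactness argument goes
back to Hopf \cite{Hopf51}, the chain rule is standard \cite[Chapter IV]{GGZ74},
and the vector field proof of the trace inequality is in
\cite[Section 1.5.1]{Gri85}. Our contribution is to observe that, together with
the geometric inequality \eqref{geom}, they yield the whole theorem. No result
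of \cite{GS} or \cite{Gal12} is used.

Section \ref{fs} contains the functional setup and three elementary lemmas. In
Section \ref{vf} we prove the existence theorem and then turn to uniqueness and
strong solutions. Statements of \cite{GS} are numbered as in its arXiv version.

\section{Past history formulation and functional setup}\label{fs}

Let $\Omega\subset\mathbb{R}^{3}$ be a bounded domain with boundary $\Gamma$ of
class $C^{2}$ and outer normal $\nn$. Fix $\alpha,\beta>0$ and
$\omega,\nu\in(0,1)$. For $S\in\{\Omega,\Gamma\}$ we assume, as in \cite{GS},
that
\begin{equation}\label{mu}
\mu_{S}\in C^{1}(\mathbb{R}_{+})\cap L^{1}(\mathbb{R}_{+}),\qquad
\mu_{S}\geq0,\qquad \mu_{S}'\leq0 .
\end{equation}

\noindent\textbf{Problem P}. Find $U=(u,v)$ and $\Phi^{t}=(\eta^{t},\xi^{t})$,
where $v$ and $\xi^{t}$ are the traces of $u$ and $\eta^{t}$, such that
\eqref{bulk}--\eqref{bdry} hold, $U(0)=U_{0}$, and
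\begin{equation}\label{transport}
(\partial_{t}+\partial_{s})\Phi^{t}(s)=U(t),\qquad \Phi^{t}(0)=0,\qquad
\Phi^{0}=\Phi_{0}=(\eta_{0},\xi_{0}).
\end{equation}

Set $\X=L^{2}(\Omega)\times L^{2}(\Gamma)$ and, for $r=1,2$,
\[
\V^{r}=\{(u,v)\in H^{r}(\Omega)\times H^{r}(\Gamma):v=u_{\mid\Gamma}\}.
\]
We give $\V^{1}$ the equivalent Hilbert norm
\[
\|U\|_{\V^{1}}^{2}=\omega\|\nabla u\|_{L^{2}(\Omega)}^{2}
+\nu\|\nabla_{\Gamma}v\|_{L^{2}(\Gamma)}^{2}+\nu\beta\|v\|_{L^{2}(\Gamma)}^{2}.
\]
The embedding $\V^{1}\subset\X$ is dense and compact. The bracket
$\langle\cdot,\cdot\rangle$ denotes the inner product of $\X$ and the dualities
that extend it. We define $\A U$, $\B_{\Omega}\eta$ and $\B_{\Gamma}\xi$ in
$(\V^{1})^{\ast}$ by their action on $W=(w,z)\in\V^{1}$:
\begin{gather*}
\langle\A U,W\rangle=\langle U,W\rangle_{\V^{1}},\qquad
\langle\B_{\Omega}\eta,W\rangle
=\omega\int_{\Omega}(\nabla\eta\cdot\nabla w+\alpha\eta w)\,dx,\\
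\langle\B_{\Gamma}\xi,W\rangle
=\nu\int_{\Gamma}(\nabla_{\Gamma}\xi\cdot\nabla_{\Gamma}z+\beta\xi z)\,d\sigma .
\end{gather*}

The history space $\M^{r}$ consists of the pairs
\[
(\eta,\xi)\in L^{2}_{\mu_{\Omega}}(\mathbb{R}_{+};H^{r}(\Omega))\times
L^{2}_{\mu_{\Gamma}}(\mathbb{R}_{+};H^{r}(\Gamma))
\]
such that $\xi(s)=\eta(s)_{\mid\Gamma}$ for almost every $s$ at which both
kernels are positive. For $r=1$, the spaces $H^{1}(\Omega)$ and $H^{1}(\Gamma)$
carry the inner products given by the two integrals above. An element of
$\V^{1}$ is also regarded as a history that is constant in $s$. With this
convention, the memory terms of \eqref{bulk}--\eqref{bdry}, tested with $W$, add
up to $\langle\Phi^{t},W\rangle_{\M^{1}}$. We write $W^{-1,2}_{\mu}$ for the
space of distributions $\Psi_{0}+\partial_{s}\Psi_{1}$ with
$\Psi_{0},\Psi_{1}\in\M^{1}$, under the quotient norm.

The mild solution of \eqref{transport} is obtained by integrating along
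characteristics (cf.\ \cite{CPS06}). With $\Phi_{0}(s)=0$ for $s<0$, it is
\begin{equation}\label{rep}
\Phi^{t}(s)=\Phi_{0}(s-t)+\int_{(t-s)^{+}}^{t}U(y)\,dy .
\end{equation}
To substitute this into the equation, we put
$k_{S}(t)=\int_{t}^{\infty}\mu_{S}(s)\,ds$ and
\begin{align*}
K(t)U&=k_{\Omega}(t)\B_{\Omega}u+k_{\Gamma}(t)\B_{\Gamma}v,\qquad
(K\ast U)(t)=\int_{0}^{t}K(t-y)U(y)\,dy,\\
h(t)&=\int_{0}^{\infty}\big(\mu_{\Omega}(s+t)\B_{\Omega}\eta_{0}(s)
+\mu_{\Gamma}(s+t)\B_{\Gamma}\xi_{0}(s)\big)\,ds .
\end{align*}

\begin{lemma}\label{history}
Let $r\in\{1,2\}$, $\Phi_{0}\in\M^{r}$ and $U\in L^{2}(0,T;\V^{r})$, and define
$\Phi$ by \eqref{rep}. Then $\Phi\in C([0,T];\M^{r})$, and
$\partial_{t}\Phi=U-\partial_{s}\Phi\in L^{2}(0,T;W^{-1,2}_{\mu})$. Moreover,
\begin{equation}\label{volterra}
\langle\Phi^{t},W\rangle_{\M^{1}}=\langle h(t)+(K\ast U)(t),W\rangle
\qquad\text{for all }W\in\V^{1}.
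\end{equation}
The functions $h$ and $K$ are continuous on $[0,T]$, with values in
$(\V^{1})^{\ast}$ and $\mathcal{L}(\V^{1},(\V^{1})^{\ast})$ respectively.
\end{lemma}

\begin{proof}
Since $\mu_{S}$ is nonincreasing, right translations are contractions of
$L^{2}_{\mu_{S}}$. They are strongly continuous, by the density of continuous
functions with compact support. This handles the first term of \eqref{rep}. The
second is continuous in $t$ with values in $\V^{r}$, uniformly in $s$, and
$\mu_{S}\in L^{1}$. Both terms respect the trace condition, so
$\Phi\in C([0,T];\M^{r})$. Next, $\Phi^{t}(s)$ differs from
$\int_{0}^{t}U(y)\,dy$ by a function of $s-t$, whence
$(\partial_{t}+\partial_{s})\Phi=U$. Identity \eqref{volterra} is Fubini's
theorem. Finally, $k_{S}$ is continuous, and the case $U=0$ of \eqref{volterra}
shows that $h$ is continuous.
\end{proof}

Given exponents $r_{1},r_{2}\geq2$, we let
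\begin{gather*}
\mathbb{Z}^{1}=\V^{1}\cap\big(L^{r_{1}}(\Omega)\times L^{r_{2}}(\Gamma)\big),\qquad
\mathbb{L}=L^{r_{1}}(\Omega\times(0,T))\times L^{r_{2}}(\Gamma\times(0,T)),\\
\Y=L^{2}(0,T;\V^{1})\cap\mathbb{L},\qquad
\Y^{\ast}=L^{2}(0,T;(\V^{1})^{\ast})+\mathbb{L}^{\ast}
\subset L^{1}(0,T;(\mathbb{Z}^{1})^{\ast}).
\end{gather*}

\begin{lemma}\label{chain}
If $U\in\Y$ and $\partial_{t}U\in\Y^{\ast}$, then $U\in C([0,T];\X)$ and
\[
\|U(t)\|_{\X}^{2}=\|U(t')\|_{\X}^{2}+2\int_{t'}^{t}\langle\partial_{t}U,U\rangle\,dy
\qquad\text{for all }t,t'\in[0,T].
\]
\end{lemma}

\begin{proof}
Reflect $U$ evenly across $t=0$ and $t=T$, and mollify in time. This gives
$U_{j}\in C^{1}([0,T];\mathbb{Z}^{1})$ with $U_{j}\to U$ in $\Y$ and
$\partial_{t}U_{j}\to\partial_{t}U$ in $\Y^{\ast}$. The identity holds for
$D=U_{i}-U_{j}$, and averaging it over $t'$ gives
\[
\max_{[0,T]}\|D\|_{\X}^{2}\leq T^{-1}\|D\|_{L^{2}(0,T;\X)}^{2}
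+2\|\partial_{t}D\|_{\Y^{\ast}}\|D\|_{\Y}.
\]
Thus $(U_{j})$ is Cauchy in $C([0,T];\X)$, and the identity for $U_{j}$ passes
to the limit.
\end{proof}

The balance condition of \cite{GS} involves the best constant $C_{\Omega}$ in
the inequality
\begin{equation}\label{poincare}
\Big\|u-\frac{1}{|\Gamma|}\int_{\Gamma}u\,d\sigma\Big\|_{L^{2}(\Omega)}
\leq C_{\Omega}\|\nabla u\|_{L^{2}(\Omega)},\qquad u\in H^{1}(\Omega).
\end{equation}

\begin{lemma}\label{trace}
There is $C=C(\Omega)$ such that, for all $\phi\in C^{1}(\mathbb{R})$,
$\theta>0$ and bounded $u\in H^{1}(\Omega)$,
\begin{equation}\label{tr}
\Big|\int_{\Gamma}\phi(u)\,d\sigma\Big|\leq\theta\|\nabla u\|_{L^{2}(\Omega)}^{2}
+\int_{\Omega}\Big(\frac{|\phi'(u)|^{2}}{4\theta}+C|\phi(u)|\Big)dx .
\end{equation}
Furthermore,
\begin{equation}\label{geom}
C_{\Omega}|\Gamma|\geq|\Omega| .
\end{equation}
\end{lemma}

\begin{proof}
Cutting off the gradient of the signed distance to $\Gamma$, we obtain a field
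$N\in C^{1}(\overline{\Omega};\mathbb{R}^{3})$ with $|N|\leq1$ and $N=\nn$ on
$\Gamma$. Then
\[
\int_{\Gamma}\phi(u)\,d\sigma
=\int_{\Omega}\big(\phi'(u)\nabla u\cdot N+\phi(u)\operatorname{div}N\big)\,dx,
\]
and \eqref{tr} follows from Young's inequality.

Let $\bar{x}$ be the barycenter of $\Gamma$, and let $B$ be the ball centered at
$\bar{x}$ with $|B|=|\Omega|$. Call its radius $R$. Applying \eqref{poincare} to
the three coordinate functions, we get
\[
3C_{\Omega}^{2}|\Omega|\geq\int_{\Omega}|x-\bar{x}|^{2}dx
\geq\int_{B}|x-\bar{x}|^{2}dx=\tfrac{3}{5}R^{2}|\Omega| .
\]
So $C_{\Omega}\geq R/\sqrt{5}\geq R/3$, while the isoperimetric inequality gives
$|\Gamma|\geq|\partial B|=3|\Omega|/R$.
\end{proof}

\section{Variational formulation and well-posedness}\label{vf}

Let $f,g\in C^{1}(\mathbb{R})$ satisfy, for some $r_{1},r_{2}\geq2$,
\begin{equation}\label{growth}
|f(s)|\leq\ell_{1}(1+|s|^{r_{1}-1}),\qquad |g(s)|\leq\ell_{2}(1+|s|^{r_{2}-1}).
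\end{equation}
Put $\widetilde{g}(s)=g(s)-\nu\beta s$, $G(s)=\widetilde{g}(s)s$ and
$F(U)=(f(u),\widetilde{g}(v))$. The \emph{balance condition} requires that
$r_{1}\geq\max\{r_{2},2(r_{2}-1)\}$ and that, for some
$\varepsilon\in(0,\omega)$,
\begin{equation}\label{balance}
\liminf_{|s|\to\infty}\frac{1}{|s|^{r_{1}}}\Big(f(s)s+\frac{|\Gamma|}{|\Omega|}G(s)
-\frac{C_{\Omega}^{2}|\Gamma|^{2}}{4\varepsilon|\Omega|^{2}}|G'(s)|^{2}\Big)>0 .
\end{equation}
The \emph{dissipation condition} requires instead that, for some
$C_{f},C_{g}>0$,
\begin{equation}\label{dissip}
f(s)s\geq C_{f}|s|^{r_{1}},\qquad G(s)\geq C_{g}|s|^{r_{2}}
\qquad\text{for all large }|s| .
\end{equation}

\begin{definition}\label{weak}
Let $(U_{0},\Phi_{0})\in\X\times\M^{1}$. A weak solution of problem \textbf{P}
on $[0,T]$ is a pair $(U,\Phi)$ with
\begin{gather*}
U\in L^{\infty}(0,T;\X)\cap\Y,\qquad \partial_{t}U\in\Y^{\ast},\\
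\Phi\in L^{\infty}(0,T;\M^{1}),\qquad
\partial_{t}\Phi\in L^{2}(0,T;W^{-1,2}_{\mu}),
\end{gather*}
such that $U(0)=U_{0}$, $\Phi$ is the mild solution \eqref{rep} of
\eqref{transport}, and
\begin{equation}\label{weakform}
\langle\partial_{t}U+\A U+F(U),W\rangle+\langle\Phi^{t},W\rangle_{\M^{1}}=0
\end{equation}
for almost every $t$ and all $W\in\mathbb{Z}^{1}$. It is global if this holds
for every $T>0$.
\end{definition}

This is \cite[Definition 4.4]{GS}, with the condition $\Phi^{t}(0)=0$ made
explicit through \eqref{rep}. There the transport equation is tested against
elements of $\M^{1}$. Those identities hold because
$(\partial_{t}+\partial_{s})\Phi^{t}=U(t)\in\M^{1}$ by Lemma \ref{history}.

The main theorem combines Theorems 4.8 and 4.9 of \cite{GS}.

\begin{theorem}\label{main}
Assume \eqref{mu}, \eqref{growth}, and either the balance condition or the
dissipation condition. Then, for every $(U_{0},\Phi_{0})\in\X\times\M^{1}$,
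problem \textbf{P} has a global weak solution, and
$(U,\Phi)\in C([0,T];\X\times\M^{1})$ for every $T>0$.
\end{theorem}

\begin{proof}
By Lemma \ref{history}, it suffices to find $U\in C([0,T];\X)\cap\Y$ with
$\partial_{t}U\in\Y^{\ast}$ and
\begin{equation}\label{reduced}
\partial_{t}U+\mathcal{R}(U)=0,\quad U(0)=U_{0},\qquad\text{where }
\mathcal{R}(U)=\A U+K\ast U+h+F(U).
\end{equation}
Constants may depend on $T$ and on the data, but not on $n$ or $t$.

\underline{Step 1}. (Coercivity) Let
$E(U)=\|U\|_{\V^{1}}^{2}+\|u\|_{L^{r_{1}}(\Omega)}^{r_{1}}
+\|v\|_{L^{r_{2}}(\Gamma)}^{r_{2}}$. We show that there is $\delta>0$ such that,
for all bounded functions $U\in\V^{1}$,
\begin{equation}\label{coercive}
\langle\A U+F(U),U\rangle\geq\delta E(U)-C(1+\|U\|_{\X}^{2}).
\end{equation}
Under \eqref{dissip} this is immediate. Under \eqref{balance}, inequality
\eqref{geom} gives $c>0$ such that
\[
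f(s)s-\frac{|G'(s)|^{2}}{4\varepsilon}\geq2c|s|^{r_{1}}-C(1+|G(s)|)
\qquad\text{for all }s\in\mathbb{R}.
\]
Hence \eqref{tr}, with $\phi=G$ and $\theta=\varepsilon$, yields
\[
\langle F(U),U\rangle\geq-\varepsilon\|\nabla u\|_{L^{2}(\Omega)}^{2}
+\int_{\Omega}\big(2c|u|^{r_{1}}-C(1+|G(u)|)\big)\,dx .
\]
Now $|G(s)|\leq C(1+|s|^{r_{2}})$, and either $r_{2}=2$ or
$r_{2}<2(r_{2}-1)\leq r_{1}$. In both cases the last integrand is at least
$c|u|^{r_{1}}-C(1+u^{2})$, so that
\[
\langle\A U+F(U),U\rangle\geq\Big(1-\frac{\varepsilon}{\omega}\Big)\|U\|_{\V^{1}}^{2}
+c\|u\|_{L^{r_{1}}(\Omega)}^{r_{1}}-C(1+\|U\|_{\X}^{2}).
\]
Finally, \eqref{tr} with $\phi(s)=|s|^{r_{2}}$ and $\theta=1$ gives
$\|v\|_{L^{r_{2}}(\Gamma)}^{r_{2}}\leq\|\nabla u\|_{L^{2}(\Omega)}^{2}
+C(1+\|u\|_{L^{r_{1}}(\Omega)}^{r_{1}})$, and \eqref{coercive} follows.

\underline{Step 2}. (Approximate solutions) The space $\mathbb{Z}^{1}$ is
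separable and dense in $\X$, and bounded functions are dense in it by
truncation. The Gram--Schmidt process therefore provides an orthonormal basis
$W_{1},W_{2},\dots$ of $\X$, made of bounded functions in $\V^{1}$, whose span
is dense in $\mathbb{Z}^{1}$. Let $P_{n}$ be the orthogonal projection of $\X$
onto $X_{n}=\operatorname{span}\{W_{1},\dots,W_{n}\}$. We look for
$U_{n}(t)\in X_{n}$ with
\begin{equation}\label{galerkin}
\langle\partial_{t}U_{n}+\mathcal{R}(U_{n}),W_{j}\rangle=0\quad(1\leq j\leq n),
\qquad U_{n}(0)=P_{n}U_{0}.
\end{equation}
This finite system has a locally Lipschitz nonlinearity, a continuous forcing,
and a linear Volterra term with a continuous kernel. Picard iteration gives a
unique $C^{1}$ solution, which continues for as long as it stays bounded.

Since $h$ and $K$ are bounded on $[0,T]$, the Young and Cauchy--Schwarz
inequalities give
\begin{equation}\label{absorb}
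|\langle h+K\ast U_{n},U_{n}\rangle|\leq\frac{\delta}{2}\|U_{n}\|_{\V^{1}}^{2}
+C\Big(1+\int_{0}^{t}\|U_{n}\|_{\V^{1}}^{2}\,dy\Big).
\end{equation}
Test \eqref{galerkin} with $U_{n}$. By \eqref{coercive} and \eqref{absorb}, the
function
\[
\Lambda(t)=1+\|U_{n}(t)\|_{\X}^{2}+\delta\int_{0}^{t}E(U_{n})\,dy
\]
satisfies $\Lambda'\leq C\Lambda$. Hence $U_{n}$ exists for all times and is
bounded in $L^{\infty}(0,T;\X)\cap\Y$. By \eqref{growth}, $F(U_{n})$ is bounded
in $\mathbb{L}^{\ast}$, and so $\mathcal{R}(U_{n})$ is bounded in $\Y^{\ast}$.

\underline{Step 3}. (Passage to the limit) Fix $m$. By \eqref{galerkin}, the
sequence $(P_{m}U_{n})_{n\geq m}$ is bounded in $W^{1,1}(0,T;X_{m})$, hence
precompact in $L^{2}(0,T;\X)$. On the other hand,
\[
\sup_{n}\|U_{n}-P_{m}U_{n}\|_{L^{2}(0,T;\X)}
\leq C\|I-P_{m}\|_{\mathcal{L}(\V^{1},\X)}\to0\qquad\text{as }m\to\infty,
\]
because the unit ball of $\V^{1}$ is precompact in $\X$. Thus $(U_{n})$ is
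totally bounded in $L^{2}(0,T;\X)$. A diagonal subsequence converges to some
$U$, for every $T$, strongly in $L^{2}(0,T;\X)$, weakly in $\Y$, and almost
everywhere in $\Omega\times(0,T)$ and on $\Gamma\times(0,T)$.

A bounded sequence in $L^{p}$, $1<p<\infty$, that converges almost everywhere
converges weakly to the same limit. So $F(U_{n})\rightharpoonup F(U)$ in
$\mathbb{L}^{\ast}$. The map $U\mapsto\A U+K\ast U$ is linear and bounded from
$L^{2}(0,T;\V^{1})$ to its dual, so it too passes to the weak limit. Integrating
\eqref{galerkin} in time and letting $n\to\infty$, we find
\[
\langle U(t),W_{j}\rangle=\langle U_{0},W_{j}\rangle
-\int_{0}^{t}\langle\mathcal{R}(U),W_{j}\rangle\,dy
\]
for almost every $t$ and all $j$. By density,
$U(t)=U_{0}-\int_{0}^{t}\mathcal{R}(U)\,dy$ in $(\mathbb{Z}^{1})^{\ast}$. This
is \eqref{reduced}, with $\partial_{t}U=-\mathcal{R}(U)\in\Y^{\ast}$. Lemma
\ref{chain} gives $U\in C([0,T];\X)$, which completes the proof.
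\end{proof}

\begin{remark}
The constant $C_{\Omega}$ entered only through \eqref{geom}. The theorem
therefore remains true when the coefficient of $|G'|^{2}$ in \eqref{balance} is
lowered to $1/(4\varepsilon)$. This also resolves an ambiguity in \cite{GS},
where $C_{\Omega}$ is defined by \eqref{poincare} but the energy estimate
applies that inequality in $L^{1}$, the form found in \cite{RV12}. The $L^{1}$
constant satisfies \eqref{geom} as well: test it with
$\min\{1,\operatorname{dist}(x,\Gamma)/\tau\}$ and let $\tau\to0$. So Theorem
\ref{main} holds with either constant.
\end{remark}

The rest of the paper is not needed for Theorem \ref{main}. It concerns the
other well-posedness results of \cite{GS}, which assume that
\begin{equation}\label{sign}
f'\geq-M,\qquad g'\geq-M\qquad\text{for some }M>0 .
\end{equation}
Uniqueness is obtained by the same cancellation as in
\cite[Proposition 4.10]{GS}.

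\begin{proposition}\label{unique}
Assume \eqref{mu}, \eqref{growth} and \eqref{sign}. The difference $(U,\Phi)$ of
two weak solutions satisfies, with $C=2(M+\nu\beta)$,
\[
\|U(t)\|_{\X}^{2}+\|\Phi^{t}\|_{\M^{1}}^{2}
\leq e^{Ct}\big(\|U(0)\|_{\X}^{2}+\|\Phi^{0}\|_{\M^{1}}^{2}\big).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{chain}, \eqref{weakform} and \eqref{sign},
\[
\|U(t)\|_{\X}^{2}\leq\|U(0)\|_{\X}^{2}
+\int_{0}^{t}\big(C\|U\|_{\X}^{2}-2\langle\Phi^{y},U\rangle_{\M^{1}}\big)\,dy .
\]
Formula \eqref{rep} is Duhamel's formula for the contraction semigroup of right
translations. Hence
\[
\|\Phi^{t}\|_{\M^{1}}^{2}\leq\|\Phi^{0}\|_{\M^{1}}^{2}
+2\int_{0}^{t}\langle\Phi^{y},U\rangle_{\M^{1}}\,dy ;
\]
this holds for classical solutions because the generator is dissipative, and in
general by density. Add the two inequalities and apply Gronwall's lemma.
\end{proof}

For strong solutions we need one standard elliptic fact (cf.\
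\cite[Appendix]{MZ05}):
\begin{equation}\label{elliptic}
\{U\in\V^{1}:\A U\in\X\}=\V^{2},\qquad\text{and }\|\A U\|_{\X}
\text{ is an equivalent norm on }\V^{2}.
\end{equation}
Indeed, if $\A U\in\X$, then $\Delta u\in L^{2}(\Omega)$ and
$\partial_{\nn}u\in H^{-1/2}(\Gamma)$. Regularity for $\Delta_{\Gamma}$ and for
the Dirichlet problem gives in turn $v\in H^{3/2}(\Gamma)$,
$u\in H^{2}(\Omega)$ and $v\in H^{2}(\Gamma)$. We also set
$D(\mathrm{T})=\{\Phi\in\M^{1}:\partial_{s}\Phi\in\M^{1},\ \Phi(0)=0\}$.

\begin{theorem}\label{strong}
Assume \eqref{mu}, \eqref{sign}, and \eqref{growth} with $r_{1}=5$ and any
$r_{2}\geq2$. For $(U_{0},\Phi_{0})\in\V^{1}\times\M^{2}$, problem \textbf{P}
has a unique global weak solution, and for every $T>0$:
\begin{enumerate}
\item[(i)] $U\in L^{\infty}(0,T;\V^{1})\cap L^{2}(0,T;\V^{2})$,
$\Phi\in C([0,T];\M^{2})$, and
$\partial_{t}U\in L^{2}(0,T;\X)\cap L^{\infty}(0,T;(\V^{1})^{\ast})$;
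\item[(ii)] if $U_{0}\in\V^{2}$, then $U\in L^{\infty}(0,T;\V^{2})$ and
$\partial_{t}U\in L^{\infty}(0,T;\X)\cap L^{2}(0,T;\V^{1})$;
\item[(iii)] if $\Phi_{0}\in D(\mathrm{T})$, then
$\Phi\in L^{\infty}(0,T;D(\mathrm{T}))$ and
$\partial_{t}\Phi\in L^{\infty}(0,T;\M^{1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\mathbb{Z}^{1}=\V^{1}$ by Sobolev embedding. In \eqref{galerkin} we take
the $W_{j}$ to be the eigenfunctions of $\A$, which are bounded by
\eqref{elliptic}. Then $P_{n}$ commutes with $\A$ and is uniformly bounded on
$\V^{1}$ and $\V^{2}$. By Green's formula, $\B_{\Omega}$ and $\B_{\Gamma}$ are
bounded from $H^{2}(\Omega)$ and $H^{2}(\Gamma)$ to $\X$. Hence $K(t)$ is
uniformly bounded from $\V^{2}$ to $\X$. Since
$\int_{0}^{\infty}|\mu_{S}'(s+t)|\,dt=\mu_{S}(s)$, Fubini's theorem also gives
$h\in W^{1,1}(0,T;\X)$.

\underline{Step 1}. (The bound in $\V^{1}$) By \eqref{sign}, the functions
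$f(s)s$ and $G(s)$, and the primitives of $f$ and $\widetilde{g}$, are bounded
below by $-C(1+s^{2})$. So Step 2 of the proof of Theorem \ref{main}, with
$\|U\|_{\V^{1}}^{2}$ in place of $E(U)$, bounds $U_{n}$ in
$L^{\infty}(0,T;\X)\cap L^{2}(0,T;\V^{1})$. As $k_{S}'=-\mu_{S}\in L^{1}$, it
follows that $Q_{n}=h+K\ast U_{n}$ is bounded in
$W^{1,1}(0,T;(\V^{1})^{\ast})$. Test \eqref{galerkin} with $\partial_{t}U_{n}$
and integrate by parts in time:
\begin{align*}
\int_{0}^{t}\|\partial_{t}U_{n}\|_{\X}^{2}\,dy+\frac12\|U_{n}(t)\|_{\V^{1}}^{2}
&\leq C-\langle Q_{n},U_{n}\rangle\Big|_{0}^{t}
+\int_{0}^{t}\langle\partial_{t}Q_{n},U_{n}\rangle\,dy\\
&\leq C+C\max_{[0,T]}\|U_{n}\|_{\V^{1}} .
\end{align*}
Thus $U_{n}$ is bounded in $L^{\infty}(0,T;\V^{1})\subset\Y$, and
$\partial_{t}U_{n}$ is bounded in $L^{2}(0,T;\X)$. Step 3 of the proof of
Theorem \ref{main} now produces a weak solution, which is unique by Proposition
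\ref{unique}. Equation \eqref{reduced} gives
$\partial_{t}U\in L^{\infty}(0,T;(\V^{1})^{\ast})$.

\underline{Step 2}. (The bound in $\V^{2}$) We have
$\|u^{4}\|_{L^{2}}\leq\|u\|_{L^{6}}^{3}\|u\|_{L^{\infty}}$, and
$H^{1}(\Gamma)\subset L^{p}(\Gamma)$ for all finite $p$. The embedding
$H^{2}(\Omega)\subset L^{\infty}(\Omega)$ is compact, so Step 1 and Ehrling's
lemma yield
\[
\|F(U_{n})\|_{\X}\leq C(1+\|u_{n}\|_{L^{\infty}(\Omega)})
\leq C+\tfrac12\|\A U_{n}\|_{\X}.
\]
Since $\A U_{n}=-\partial_{t}U_{n}-P_{n}(Q_{n}+F(U_{n}))$, we obtain
\[
\|\A U_{n}(t)\|_{\X}\leq2\|\partial_{t}U_{n}(t)\|_{\X}+C
+C\int_{0}^{t}\|\A U_{n}\|_{\X}\,dy .
\]
By Gronwall's lemma and Step 1 the last integral is bounded, so
\begin{equation}\label{H2}
\|U_{n}(t)\|_{\V^{2}}\leq C\big(1+\|\partial_{t}U_{n}(t)\|_{\X}\big).
\end{equation}
Hence $U\in L^{2}(0,T;\V^{2})$, and Lemma \ref{history} with $r=2$ completes the
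proof of (i).

\underline{Step 3}. (Smoother data) Let $U_{0}\in\V^{2}$ and
$D_{n}=\partial_{t}U_{n}$. By \eqref{galerkin}, $D_{n}(0)$ is bounded in $\X$,
$D_{n}$ is absolutely continuous, and
\[
\big\langle\partial_{t}D_{n}+\A D_{n}+K\ast D_{n}+K(t)P_{n}U_{0}+h'
+F'(U_{n})D_{n},\,D_{n}\big\rangle=0 .
\]
We use \eqref{sign} for the last term and estimate the two terms containing $K$
as in \eqref{absorb}. Then
$\Lambda=1+\|D_{n}\|_{\X}^{2}+\int_{0}^{t}\|D_{n}\|_{\V^{1}}^{2}\,dy$ satisfies
$\Lambda'\leq C(1+\|h'\|_{\X})\Lambda$. Together with \eqref{H2}, this proves
(ii).

If $\Phi_{0}\in D(\mathrm{T})$, then \eqref{rep} shows that
$\partial_{s}\Phi^{t}(s)$ equals $U(t-s)$ for $s<t$ and $\Phi_{0}'(s-t)$ for
$s>t$, with no jump at $s=t$. It is therefore bounded in $\M^{1}$ by (i). Since
$\Phi^{t}(0)=0$ and $\partial_{t}\Phi=U-\partial_{s}\Phi$, (iii) follows.
\end{proof}

\begin{remark}
Theorem \ref{strong} covers the nonlinearities of Theorems 4.11, 4.13 and 4.14
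of \cite{GS}, and it needs neither equal nor exponentially decaying kernels. One
difference should be noted. The first and last of those theorems assert a bound
on $\partial_{t}\Phi$ for every $\Phi_{0}\in\M^{2}$. This cannot hold without
some differentiability of $\Phi_{0}$, such as that assumed in (iii), because
$\partial_{t}\Phi^{t}(s)=U(t)-\Phi_{0}'(s-t)$ for $s>t$.
\end{remark}

\end{document}
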